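\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\si\sigma
\newcommand\ka\kappa
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\PP{\mathbb P}
\begin{document}
\title{On the spectral theory of the differential equations for the Sobolev-Laguerre and Sobolev-Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If point masses involving derivatives are attached to a Laguerre or Jacobi weight at endpoints of integer exponent, the resulting orthogonal polynomials satisfy spectral differential equations of higher order. The corresponding self-adjoint operators have been analyzed only in special cases. We treat all of them, for arbitrary masses and arbitrary order. Starting from a closed symmetric representation, we determine the Frobenius exponents, the deficiency indices, the boundary conditions, and the domains of the operator and of all its positive powers. Conversely, we characterize the differential expressions that occur by local conditions at the endpoints, and we recover the masses from the expression. This yields all equations of order four. The three equations of H.~L.~Krall are the first members of infinite series, whose inner products contain derivatives of arbitrarily high order.
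\end{abstract}

\section{Introduction}

For $\al,\be>-1$ and $\ga=\al+\be$, we consider the Laguerre and the Jacobi case,
\[
\begin{array}{llllll}
\text{(L)}&\Omega=(0,\infty),&E=\{0\},&w=x^\al e^{-x},&\si=x,&\nu_n=n,\\
\text{(J)}&\Omega=(0,1),&E=\{0,1\},&w=x^\al(1-x)^\be,&\si=x(1-x),&\nu_n=n(n+\ga+1).
\end{array}
\]
The exponents at the finite endpoints $e\in E$ are also written $\al_0=\al$, $\al_1=\be$. Let $\langle f,g\rangle=\int_\Omega f\bar g\,w\,dx$ be the inner product of $L^2_w$. Its orthonormal polynomials $p_n$, with $p_n(0)>0$, satisfy
\[
\cN p_n=\nu_np_n,\qquad \cN y=-w^{-1}(\si wy')'.
\]
The Sobolev-Laguerre and Sobolev-Jacobi polynomials $q_n$ are orthonormal with respect to
\begin{equation}\label{ip}
(f,g)=\langle f,g\rangle+\sum_{a=1}^m\ell_a(f)\overline{\ell_a(g)},\qquad
\ell_a(f)=\sum_{i=0}^{j_a}c_{ai}f^{(i)}(e_a).
\end{equation}
Here $m\ge0$, $e_a\in E$, the $c_{ai}$ are real, $c_{aj_a}\ne0$, and the pairs $(e_a,j_a)$ are distinct. By completing squares, any real positive semidefinite form in the derivatives at an endpoint can be written in this way. We assume throughout that $\al_e\in\mathbb N_0$ at each endpoint carrying a mass. The case $m=2$, $\ell_1(f)=\sqrt{\al!M}f(0)$, $\ell_2(f)=\sqrt{\al!N}f'(0)$ of (L) is due to Koekoek and Meijer \cite{KM}. If all $j_a=0$, one has Koornwinder's polynomials \cite{Ko}.

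We call a real differential expression $L$ of finite positive order \emph{admissible} if
\[
Lq_n=\la_nq_n,\qquad n\in\mathbb N_0 .
\]
The first nonclassical examples were the three fourth-order expressions of H.~L.~Krall \cite{Kr}. J. and R.~Koekoek \cite{KK1,KK2} found admissible expressions for Koornwinder's polynomials and, with Bavinck \cite{KKB}, one of order $4\al+10$ for the polynomials of \cite{KM}. Markett \cite{Ma1} decomposed the latter into elementary parts and deduced its symmetry and a lower bound for its quadratic form. He expected similar results for Gegenbauer weights, and later treated Jacobi weights with two masses \cite{Ma2}.

Symmetry leads to the question which boundary value problem these polynomials solve. The natural space is $\cH=L^2_w\oplus\mathbb C^m$, where a polynomial $f$ is identified with $(f,\ell(f))$ and $\ell=(\ell_1,\dots,\ell_m)^T$. One wants to know the domain of the self-adjoint operator, the boundary conditions, the deficiency indices and the left-definite spaces. This has been worked out, in whole or in part, one equation or family at a time: see \cite{EL,EKLO} for order four, \cite{ELL} for order six, and \cite{We} for the Laguerre weight with a single mass in $f(0)$. Powers of the classical operators are treated in \cite{LW1,FL}, and an abstract extension theory in spaces like $\cH$ is given in \cite{LW2}. To our knowledge, the question has remained open for Koornwinder's general Jacobi-type polynomials and for the equation of order $4\al+10$.

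We answer it for every inner product (\ref{ip}) and every admissible $L$. Our main result, Theorem \ref{main}, shows that if $L$ has order $2d$, then the functions in the domain are described by the single condition $\si^df^{(2d)}\in L_w^2$, whatever the masses are. Both deficiency indices in $L^2_w$ are equal to
\begin{equation}\label{def}
\delta=\sum_{e\in E}\max\Big\{d-\Big\lfloor\frac{\al_e+1}2\Big\rfloor,\,0\Big\}-m_d,\qquad m_d=\#\{a:j_a<d\}.
\end{equation}
In preparation, Section 2 gives a closed symmetric formula for a family of admissible expressions, and Section 3 finds the Frobenius exponents of all of them. Section 4 contains the spectral theory. In Section 5 we solve the converse problem of deciding whether a given expression is admissible for some inner product (\ref{ip}), and we list all those of order four.

For the history of the subject we refer to Everitt, Kwon, Littlejohn and Wellman \cite{EKLW}. The existence of admissible expressions for general masses, with a formula for their order, is due to Dur\'an and de la Iglesia \cite{DI1,DI2}; see also Gr\"unbaum, Haine and Horozov \cite{GHH} and Iliev \cite{IL}. Eigenvalues obtained by summing determinants occur in these papers and in Bavinck's work \cite{Ba}. What Section 2 adds is the symmetric form of the expression and its derivation from a projection formula. Lagrange symmetry was proved by Kwon and Yoon \cite{KY} for ordinary orthogonality, and a criterion for Sobolev orthogonality in terms of moments is given in \cite{JKLL}. A solution of Krall's classification problem for ordinary orthogonality has recently been presented by Castillo and Shapiro \cite{CS}. No classification theorem is used below.

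\section{A symmetric representation of the differential equation}

Put $\mu_n=n$, $\ka=1$ in case (L), and $\mu_n=n(n+\ga)$, $\ka=2$ in case (J). Further let
\[
\Delta_n=\nu_n-\nu_{n-1},\qquad s_a=\al_{e_a}+2j_a+1,\qquad
Z_n=\mathbf 1+\sum_{k<n}\ell(p_k)\ell(p_k)^T .
\]
Objects defined at the endpoint $0$ are transferred to the endpoint $1$ by $x\mapsto1-x$, $\al\leftrightarrow\be$. From $(\cN y)^{(k)}(0)=\nu_ky^{(k)}(0)-(k+\al+1)y^{(k+1)}(0)$ we get
\begin{equation}\label{jet}
y^{(k)}(0)=\frac{(-1)^k}{(\al+1)_k}\Big[\prod_{i<k}(\cN-\nu_i)\,y\Big](0).
\end{equation}
Hence $\ell_a(f)=[u_a(\cN)f](e_a)$ with a real polynomial $u_a$ of degree $j_a$.

Let $D=d/dx$, and let $v=e^{-x}$ in case (L), $v=(1-x)^{\ga+1}$ in case (J). If $0$ carries a mass, we define
\[
\cA_0y=\frac{D^{\al+1}[x^\al y]}{\al!},\qquad
\cA_0^+y=\frac{(-1)^{\al+1}x^\al}{\al!\,w}D^{\al+1}[vy],\qquad
\cM_0y=\mu_1y-\frac{(\si vy')'}{v}.
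\]
Let $\cJ_{00}$ and $\cJ_{11}$ be the identity. If both endpoints carry masses, we also need
\[
\cJ_{10}y=\frac{D^{\ga+1}[(x-1)^{\ga+1}y]}{\al!\,\be!},\qquad
\cJ_{01}y=\frac{D^{\ga+1}[x^{\ga+1}y]}{\al!\,\be!},\qquad
\epsilon_n=\frac{(-1)^{n-1}(n)_{\ga+1}}{\al!\,\be!}.
\]

\begin{theorem}\label{rep}
There are real polynomials $\tau$ and $G_{ab}$ such that, for $n\ge1$,
\begin{equation}\label{tau}
\det Z_n=\tau(\mu_n),\qquad(\operatorname{adj}Z_n)_{ab}=\epsilon_n^{|e_a-e_b|}G_{ab}(\mu_n).
\end{equation}
Given a real polynomial $h\neq0$, let $\La$ be the polynomial with $\La(0)=0$ and $\La(\nu_n)-\La(\nu_{n-1})=\Delta_nh(\mu_n)\tau(\mu_n)$. Then
\begin{equation}\label{Lh}
L_h=\La(\cN)+\sum_{a,b=1}^m u_a(\cN)\,\cA^+_{e_a}\,\cJ_{e_ae_b}\,(hG_{ab})(\cM_{e_b})\,\cA_{e_b}\,u_b(\cN)
\end{equation}
satisfies $L_hq_n=\La(\nu_n)q_n$. The degree of $\La$ is $d=1+\deg h+\sum_as_a$, and the double sum has order at most $2d-2$.
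\end{theorem}

For the polynomials of \cite{KM}, $s_1=\al+1$ and $s_2=\al+3$, so $h=1$ gives the order $4\al+10$. With $\ell_1$ alone, (\ref{Lh}) reads
\[
L_1y=\cN y+\frac{M}{(\al+2)!}(\cN)_{\al+2}\,y+\frac{(-1)^{\al+1}M}{\al!}\,e^xD^{\al+1}\big\{e^{-x}D^{\al+1}[x^\al y]\big\}.
\]

The proof uses two propositions. The first is the usual kernel formula for point masses, together with its asymptotics. Let $\PP_n$ denote the polynomials of degree at most $n$. Let $\Pi_n$ and $S_n$ be the orthogonal projections onto $\PP_{n-1}$ in $L_w^2$ and in $\cH$, respectively, and put $k_{n,a}=\sum_{k<n}\ell_a(p_k)p_k$. A \emph{point functional} at $e$ is a finite linear combination of derivatives at $e$.

\begin{proposition}\label{proj}
\textbf{(i)} For $F=(f,\xi)\in\cH$ and $r_n=\xi-\ell(\Pi_nf)$,
\begin{equation}\label{Sn}
S_nF=\Pi_nf+\sum_a(Z_n^{-1}r_n)_a\,k_{n,a},\qquad
\|F-S_nF\|_{\cH}^2=\|f-\Pi_nf\|_{L^2_w}^2+r_n^*Z_n^{-1}r_n .
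\end{equation}
\textbf{(ii)} Let $\zeta$ be a real point functional at $e$ of exact order $j$, and $s=\al_e+2j+1$. Then $\zeta(p_n)\sim c(-1)^{ne}n^{(\ka s-1)/2}$ with $c\ne0$. For two such functionals,
\begin{equation}\label{lim}
\lim_{n\to\infty}n^{-\ka(s+s')/2}\sum_{k<n}\zeta(p_k)\zeta'(p_k)=
\begin{cases}\dfrac{2cc'}{\ka(s+s')},&e=e',\\ 0,&e\ne e'.\end{cases}
\end{equation}
Moreover, as quadratic forms and uniformly in $n\ge1$,
\begin{equation}\label{Z}
Z_n\asymp\operatorname{diag}(n^{\ka s_1},\dots,n^{\ka s_m}).
\end{equation}
\end{proposition}

\begin{proof}
(i) For $g\in\PP_{n-1}$, the squared distance from $F$ to $\Pi_nf+g$ is $\|f-\Pi_nf\|^2+\|g\|^2+|r_n-\ell(g)|^2$, with norms in $L_w^2$. If $C$ is the restriction of $\ell$ to $\PP_{n-1}\subset L^2_w$, then $Z_n=\mathbf 1+CC^*$. The minimum is attained at $g=C^*Z_n^{-1}r_n$, which gives (\ref{Sn}).

(ii) Classically, $p_n(e)^2\sim\mathrm{const}\cdot n^{\ka(\al_e+1)-1}$, and $p_n(1)$ alternates in sign in case (J). Together with (\ref{jet}) this gives the asymptotics of $\zeta(p_n)$, and (\ref{lim}) follows by summation. Thus the matrix $n^{-\ka(s_a+s_b)/2}(Z_n)_{ab}$ converges to a block diagonal matrix. Each block is a Gram matrix in $L^2(0,1)$ of nonzero multiples of the distinct powers $t^{(\ka s_a-1)/2}$, so it is positive definite. This proves (\ref{Z}).
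\end{proof}

Let $R_k^{a,b}={}_2F_1(-k,k+a+b+1;a+1;x)$ in case (J). In case (L) let $R_k^{a,b}={}_1F_1(-k;a+1;x)$, the second superscript being ignored. Put $\phi_n^0=R_{n-1}^{0,\ga+1}$ and $k_n^e=\sum_{k<n}p_k(e)p_k$. The Christoffel--Darboux formula gives \cite[\S4.5, \S5.1]{Sz}
\begin{equation}\label{ker}
k_n^0=\frac{\prod_{i=0}^{\al}(\mu_n-\mu_{-i})}{\al!\,(\al+1)!}\,R_{n-1}^{\al+1,\be},\qquad \al\in\mathbb N_0 .
\end{equation}
The product is $(n)_{\al+1}$ in case (L) and $(n)_{\al+1}(n+\be)_{\al+1}$ in case (J). If $\be\in\mathbb N_0$ as well, it follows that $k_n^0(1)=k_n^1(0)=\epsilon_n$.

\begin{proposition}\label{inter}
If $e$ and $e'$ carry masses, then for $n\ge1$ and all polynomials $f$,
\[
\cM_e\phi_n^e=\mu_n\phi_n^e,\qquad\cA_e^+\phi_n^e=k_n^e,\qquad\cJ_{e'e}\phi_n^e=\epsilon_n^{|e-e'|}\phi_n^{e'},
\]
\[
\cA_ef=-\sum_{n\ge1}\Delta_n\,(f-\Pi_nf)(e)\,\phi_n^e .
\]
\end{proposition}

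\begin{proof}
Take $e=0$. The first identity is the classical differential equation. Next we use
\[
D[e^{-x}R_k^{a,b}]=-\frac{k+a+1}{a+1}e^{-x}R_k^{a+1,b-1}\quad\text{in case (L)},
\]
\[
D[(1-x)^bR_k^{a,b}]=-\frac{(k+a+1)(k+b)}{a+1}(1-x)^{b-1}R_k^{a+1,b-1}\quad\text{in case (J)}.
\]
Applying this $\al+1$ times and comparing with (\ref{ker}), we get the second identity. Applying it $\ga+1$ times shows that $\cJ_{10}\phi_n^0$ is a multiple of $R_{n-1}^{\ga+1,0}$, hence of $\phi_n^1$. Its value at $1$ is $(\ga+1)!\,\phi_n^0(1)/(\al!\be!)=\epsilon_n$, which proves the third.

Finally, with $R_n=R_n^{\al,\be}=p_n/p_n(0)$, summation by parts yields
\[
f=f(0)+\sum_{n\ge1}(f-\Pi_nf)(0)\,(R_n-R_{n-1}),\qquad\text{where}\quad R_n-R_{n-1}=-\frac{\Delta_n}{\al+1}\,xR_{n-1}^{\al+1,\be}.
\]
Now $\cA_01=0$, and $D[x^aR_k^{a,b}]=ax^{a-1}R_k^{a-1,b+1}$ gives $\cA_0(R_n-R_{n-1})=-\Delta_n\phi_n^0$.
\end{proof}

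\noindent\textbf{Proof of Theorem \ref{rep}.}
The $(a,b)$ entry of $Z_n-\mathbf 1$ is $[(u_au_b)(\cN)k_n^{e_a}](e_b)$, a fixed combination of derivatives of $k_n^{e_a}$ at $e_b$. The polynomial $k_n^{e_a}$ is classical for the weight $|x-e_a|w$, with eigenvalue $\mu_n-\mu_1$. By (\ref{jet}) for that weight, the entry is $k_n^{e_a}(e_b)$ times a polynomial in $\mu_n$. By (\ref{ker}), $k_n^e(e)$ is a polynomial in $\mu_n$, and so is $\epsilon_n^2=(\al!\be!)^{-2}\prod_{i=0}^\ga(\mu_n-\mu_{-i})$. Changing the sign of $\epsilon_n$ conjugates $Z_n$ by $\operatorname{diag}((-1)^{e_a})$. This proves (\ref{tau}), and (\ref{Z}) shows that $\deg\tau=\sum s_a$.

Both $\nu_n+\nu_{n-1}$ and $\nu_n\nu_{n-1}$ are polynomials in $\mu_n$. Hence $(\nu_n^{r+1}-\nu_{n-1}^{r+1})/\Delta_n$ is a polynomial of exact degree $r$ in $\mu_n$. So $\La$ exists and has the stated degree.

The linear map on polynomials that sends each $q_n$ to $\La(\nu_n)q_n$ is
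\[
f\longmapsto\sum_{n\ge1}\big[\La(\nu_n)-\La(\nu_{n-1})\big](f-S_nf).
\]
By (\ref{Sn}), this finite sum equals
\[
\La(\cN)f-\sum_{a,b}\sum_{n\ge1}\Delta_nh(\mu_n)(\operatorname{adj}Z_n)_{ab}\,\ell_b(f-\Pi_nf)\,k_{n,a}.
\]
Here $k_{n,a}=u_a(\cN)k_n^{e_a}$, and $\ell_b(f-\Pi_nf)=(g-\Pi_ng)(e_b)$ with $g=u_b(\cN)f$. Proposition \ref{inter} turns the last display into $L_hf$.

By (\ref{Z}), $(\operatorname{adj}Z_n)_{ab}=O(\mu_n^{\deg\tau-(s_a+s_b)/2})$, while $|\epsilon_n|\asymp\mu_n^{(\ga+1)/2}$. So $\cJ_{e_ae_b}G_{ab}(\cM_{e_b})$ has order at most $2\deg\tau-s_a-s_b$. The outer factors $u_a(\cN)\cA_{e_a}^+$ and $\cA_{e_b}u_b(\cN)$ have orders $s_a$ and $s_b$. This gives the bound $2d-2$.\hfill$\square$

\section{The Frobenius exponents at the endpoints}

Not every admissible expression is of the form $L_h+\mathrm{const}$. For two equal masses on the Legendre weight, for instance, $L_1$ has order six, whereas Krall's equation has order four. The results from now on hold for all admissible expressions. Put
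\[
\rho_e(\theta)=\prod_{a:\,e_a=e}\frac{\theta-j_a}{\theta+\al_e+1+j_a},\qquad e\in E.
\]

\begin{theorem}\label{frob}
Let $L$ be admissible.\\
\textbf{(i)} Its order is an even number $2d$. After multiplication by a constant, its leading coefficient is $(-\si)^d$ and $\la_n\sim\nu_n^d$.\\
\textbf{(ii)} For every $\la\in\mathbb C$, each $e\in E$ is a regular singular point of $Ly=\la y$, with indicial polynomial
\begin{equation}\label{ind}
(\theta-d+1)_d\,(\theta+\al_e-d+1)_d\,\frac{\rho_e(\theta-d)}{\rho_e(\theta)} .
\end{equation}
\textbf{(iii)} If $j_a<d$, then $s_a<2d$. If $j_a\ge d$, then $s_a>2d$.
\end{theorem}

We shall always use the normalization in (i). As an example, the tenth-order equation of \cite{KKB,Ma1} has the exponents $-2,-1,0,1,2,2,3,4,5,6$.

The proof needs a Mehler--Heine formula for the Taylor coefficients; compare \cite{PR} for diagonal masses.

\begin{proposition}\label{MH}
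The polynomial $\tilde q_n=p_n-S_np_n$ is a multiple of $q_n$, and for each $k\in\mathbb N_0$,
\[
\lim_{n\to\infty}\tilde q_n^{(k)}(e)/p_n^{(k)}(e)=\rho_e(k).
\]
\end{proposition}

\begin{proof}
Take $e=0$, and let $c_a$ be the constant belonging to $\ell_a$ in Proposition \ref{proj}(ii). By (\ref{Sn}), $\tilde q_n=p_n-\sum_a(Z_n^{-1}\ell(p_n))_ak_{n,a}$. By (\ref{lim}) and (\ref{Z}), the numbers $n^{(\ka s_a+1)/2}(Z_n^{-1}\ell(p_n))_a$ are bounded. For $e_a=0$ they converge to the solution $z_a$ of
\[
\sum_{b:\,e_b=0}\frac{2c_bz_b}{\ka(s_a+s_b)}=1\qquad(e_a=0).
\]
Applying (\ref{lim}) to $k_{n,b}^{(k)}(0)$, we see that the required limit exists and equals
\[
1-\sum_{b:\,e_b=0}\frac{2c_bz_b}{\ka(\al+2k+1+s_b)} .
\]
This rational function of $k$ tends to $1$ at infinity, has at most simple poles at the points $-\al-1-j_b$, and vanishes at the points $j_b$. So it is $\rho_0(k)$.
\end{proof}

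\noindent\textbf{Proof of Theorem \ref{frob}.}
(i) Since $L\PP_n\subset\PP_n$, the coefficient of $D^i$ is a polynomial of degree at most $i$, and $\la_n$ is a nonconstant real polynomial in $n$. Let $L$ have order $r$ and leading coefficient $A$. It commutes with $L_1$, which has order $2d_1$, say, and leading coefficient $\mathrm{const}\cdot\si^{d_1}$. The top term of the commutator gives $rA\si'=2\si A'$. Thus $A=\mathrm{const}\cdot\si^{r/2}$, and $r=2d$ is even. We normalize $A=(-\si)^d$. In case (J), $A$ is monic of degree $2d$, and so $\la_n\sim n^{2d}$.

In case (L), let $\la_n\sim cn^{d'}$. For each large integer $i$, choose $h$ such that $\la_n^i-\La(n)$ has degree less than $d_1$. The differential expressions with eigenfunctions $q_n$ and eigenvalues of degree less than $d_1$ form a finite-dimensional space. Hence the order of $L^i-L_h$ is bounded independently of $i$. Comparing leading terms for all large $i$, we find $d'=d$ and $c=1$.

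(ii) Take $e=0$ and write
\begin{equation}\label{Ir}
Lx^\theta=\sum_{r=0}^{r_0}I_r(\theta)x^{\theta-r},\qquad I_{r_0}\ne0,\quad\deg I_r\le2d.
\end{equation}
The Taylor coefficients $t_k(n)$ of $\tilde q_n$ satisfy $\sum_rI_r(k+r)t_{k+r}(n)=\la_nt_k(n)$. For each fixed large $k$, Proposition \ref{MH} and (\ref{jet}) give
\[
\frac{t_{k+r}(n)}{t_k(n)}\sim\frac{(-\nu_n)^r}{(k+1)_r(k+\al+1)_r}\,\frac{\rho_0(k+r)}{\rho_0(k)},\qquad n\to\infty .
\]
In view of (i), this forces $r_0=d$, and $(-1)^dI_d(\theta)$ agrees with (\ref{ind}) at all large integers $\theta=k+d$. So the two agree identically. As $\deg I_d=2d$, the point $0$ is regular singular. The term $\la y$ changes only $I_0$.

(iii) Let $e_a=0$ and $j_a<d$. Since $Lx^{j_a}$ is a polynomial, $I_d(j_a)=0$. But
\begin{equation}\label{quot}
\frac{\rho_0(\theta-d)}{\rho_0(\theta)}=\prod_{b:\,e_b=0}\frac{(\theta-d-j_b)(\theta+\al+1+j_b)}{(\theta-j_b)(\theta-d+\al+1+j_b)}
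\end{equation}
has a pole at $j_a$. So both shifted factorials in (\ref{ind}) vanish there. In particular $j_a+\al\le d-1$, whence $s_a<2d$. The second assertion is obvious.\hfill$\square$

\section{The self-adjoint operator and its left-definite spaces}

For $s\ge0$, put
\[
W^s=\Big\{f\in L_w^2:\sum_n(1+\nu_n)^s|\langle f,p_n\rangle|^2<\infty\Big\},\quad
\cH^s=\Big\{F\in\cH:\sum_n(1+\nu_n)^s|(F,q_n)|^2<\infty\Big\}.
\]
The spaces $W^s$ are classical, cf.\ \cite{LW1}, and we need two facts about them. First,
\begin{equation}\label{W}
W^s=\{f: f^{(s-1)}\in AC_{\rm loc}(\Omega),\ \si^{s/2}f^{(s)}\in L_w^2\},\qquad s\in\mathbb N.
\end{equation}
Indeed, the $p_n^{(s)}$, $n\ge s$, form a complete orthogonal system for the weight $\si^sw$, with squared norms $\prod_{i<s}(\nu_n-\nu_i)$. This gives one inclusion. It also shows that any $f$ in the right-hand side has the same $s$-th derivative as an element of $W^s$, and so differs from that element by a polynomial.

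Second, let $f\in W^s$ with $s>s_a$, say for $e_a=0$. On $[0,\frac12]$ one has $p_n^{(i)}=O(n^{(\ka s_a-1)/2})$ for $i\le j_a$, by \cite[Thms.~7.6.4, 7.32.2]{Sz}. By the Cauchy--Schwarz inequality, the expansion of $f$ converges in $C^{j_a}[0,\frac12]$. So $\ell_a(f)$ exists in the ordinary sense and equals $\lim\ell_a(\Pi_nf)$.

Let $\mathcal D_{\max}$ be the set of all $f\in L^2_w$ with $f^{(2d-1)}\in AC_{\rm loc}(\Omega)$ and $Lf\in L_w^2$.

\begin{theorem}\label{main}
Let $L$ be admissible of order $2d$, and let $\delta$ and $m_d$ be given by (\ref{def}).\\
\textbf{(i)} The closure $T$ in $\cH$ of $L$, defined on the polynomials, is self-adjoint. The $q_n$ are a complete system of eigenvectors, and
\[
\mathcal D(T)=\big\{(f,\xi):\ f\in W^{2d},\ \ \xi_a=\ell_a(f)\text{ whenever }j_a<d\big\}.
\]
The first component of $T(f,\xi)$ is $Lf$.\\
\textbf{(ii)} Let $c>-\min\la_n$ and $s>0$. The domain of $(T+c)^{s/2d}$ consists of all $(f,\xi)$ such that $f\in W^s$ and
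\begin{equation}\label{cond}
\xi_a=\ell_a(f)\ \text{ if }s_a<s,\qquad\sum_{n\ge1}\frac{|\xi_a-\ell_a(\Pi_nf)|^2}{n}<\infty\ \text{ if }s_a=s .
\end{equation}
\textbf{(iii)} The expression $wL$ is Lagrange symmetric, and the minimal operator of $L$ in $L_w^2$ has deficiency indices $(\delta,\delta)$. In case (L), the endpoint $\infty$ is of limit-point type.\\
\textbf{(iv)} A function $f\in\mathcal D_{\max}$ belongs to $W^{2d}$ if and only if
\begin{equation}\label{bc}
\langle Lf,p\rangle=\langle f,Lp\rangle\quad\text{for all polynomials $p$ with }\ell(p)=\ell(Lp)=0 .
\end{equation}
Exactly $\delta-m_d$ of these boundary conditions are independent.
\end{theorem}

Part (ii) with $s=dr$ identifies the $r$-th left-definite space in the sense of \cite{LW1}, for every real $r>0$. For the Legendre-type equation, (\ref{def}) gives $\delta=m_d=2$. This explains why no boundary condition is needed in \cite{EL}. For the sixth-order equation of \cite{ELL} it gives $\delta=4$. Taking $d=2\al+5$ and $m_d=2$, we obtain the following.

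\begin{corollary}
For $M,N>0$, the Sobolev-Laguerre expression of order $4\al+10$ in \cite{KKB,Ma1} has both deficiency indices equal to $\lfloor3\al/2\rfloor+3$. Its self-adjoint realization with polynomial eigenfunctions is selected by $\lfloor3\al/2\rfloor+1$ boundary conditions. These are equivalent to $x^{2\al+5}f^{(4\al+10)}\in L_w^2$.
\end{corollary}

The idea of the proof is to regard $\cH^s$ as an approximation space, so that no estimates for the coefficients of $L$ are required.

\begin{proposition}\label{scale}
The polynomials are dense in $\cH$. For $s>0$, the space $\cH^s$ consists of the pairs $(f,\xi)$ with $f\in W^s$ that satisfy (\ref{cond}).
\end{proposition}

\begin{proof}
By (\ref{Sn}) and (\ref{Z}), each $(0,\xi)$ is a limit of polynomials. Since the polynomials are dense in $L_w^2$, they are dense in $\cH$.

Interchanging summations, we see that $F\in\cH^s$ if and only if $\sum n^{\ka s-1}\|F-S_nF\|^2<\infty$, and likewise for $W^s$ with $\Pi_n$. By (\ref{Sn}) and (\ref{Z}), $(f,\xi)\in\cH^s$ is therefore equivalent to $f\in W^s$ together with
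\begin{equation}\label{sum}
\sum_{n\ge1}n^{\ka(s-s_a)-1}\,|\xi_a-\ell_a(\Pi_nf)|^2<\infty,\qquad a=1,\dots,m.
\end{equation}
Let $f\in W^s$, fix $a$, and put $t=\ka(s-s_a)$ and $x_k=\langle f,p_k\rangle\ell_a(p_k)$. By Proposition \ref{proj}(ii), $\sum(k+1)^{t+1}|x_k|^2<\infty$. Hardy's inequalities then give
\[
\sum_{n\ge1}n^{t-1}\Big|\sum_{k<n}x_k\Big|^2<\infty\quad(t<0),\qquad
\sum_{n\ge1}n^{t-1}\Big|\sum_{k\ge n}x_k\Big|^2<\infty\quad(t>0).
\]
So for $t<0$, condition (\ref{sum}) holds for every $\xi_a$. For $t>0$ it holds precisely if $\xi_a=\sum x_k=\ell_a(f)$. For $t=0$ it is the second condition in (\ref{cond}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
(i), (ii) The $q_n$ form an orthonormal basis of $\cH$, and $\la_n\sim\nu_n^d$ is real. Hence $T$ is self-adjoint and $\mathcal D((T+c)^{s/2d})=\cH^s$. Proposition \ref{scale} gives (ii). With $s=2d$ and Theorem \ref{frob}(iii), it gives the domain in (i). The first component of $T(f,\xi)$ is $Lf$, since convergence in $L^2_w$ implies convergence of distributions on $\Omega$.

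(iii) Let $\varphi\in C_c^\infty(\Omega)$. By (\ref{W}) and Proposition \ref{scale}, $(\varphi,0)$ lies in every $\cH^s$. So does $T(\varphi,0)$, whose second component is therefore $\ell(L\varphi)=0$. The symmetry of $T$ now shows that $wL$ is Lagrange symmetric. It also follows that $T$ extends the closed minimal operator $T_0$, regarded as acting in $L_w^2\oplus0$.

For nonreal $\la$, let $n_-$ and $n_+$ be the numbers of independent solutions of $Ly=\la y$ that belong to $L_w^2$ near the left and the right endpoint of $\Omega$. We use two standard facts \cite[Sec.~4]{Wei}. The deficiency indices equal $n_-+n_+-2d$. Further, $n_+=d$ if the Lagrange bracket of any two elements of $\mathcal D_{\max}$ vanishes at the right endpoint.

At the regular singular point $0$, $n_-$ is the number of zeros of (\ref{ind}) exceeding $-(\al+1)/2$. The two shifted factorials contribute $d$ and $\max\{d-\lfloor(\al+1)/2\rfloor,0\}$ such zeros. In the factor of (\ref{quot}) with index $b$, the zero $d+j_b$ and the pole $j_b$ cancel in the count, and the zero $-\al-1-j_b$ does not count. The pole $d-\al-1-j_b$ counts if and only if $s_b<2d$, that is, $j_b<d$. The endpoint $1$ is treated in the same way. This proves (\ref{def}) in case (J).

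In case (L), let $f\in\mathcal D_{\max}$ vanish near $0$, and let $p$ be a polynomial. Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $p_R=\chi(x/R)p$. Then $\langle Lf,p_R\rangle=\langle f,Lp_R\rangle$. As $R\to\infty$, we have $p_R\to p$ and $Lp_R\to Lp$ in $L^2_w$, because $L$ has polynomial coefficients. Hence $(f,0)\in\mathcal D(T^*)=\mathcal D(T)$ and $T(f,0)=(Lf,0)$. By the symmetry of $T$, the bracket of two such functions vanishes at $\infty$. Every element of $\mathcal D_{\max}$ agrees near $\infty$ with such a function. So $n_+=d$, and (\ref{def}) follows.

(iv) If $f\in W^{2d}$, then $(f,\xi)\in\mathcal D(T)$ for some $\xi$, and (\ref{bc}) follows from the symmetry of $T$. Conversely, if (\ref{bc}) holds, then there are $\xi,\eta\in\mathbb C^m$ such that
\[
\langle Lf,p\rangle-\langle f,Lp\rangle=\ell(Lp)^*\xi-\ell(p)^*\eta\qquad\text{for all polynomials }p.
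\]
This means that $(f,\xi)\in\mathcal D(T^*)=\mathcal D(T)$, so $f\in W^{2d}$.

The bijection $T-i:\mathcal D(T)\to\cH$ maps $\mathcal D(T_0)$ onto a subspace of codimension $\delta+m$. By (i), $m-m_d$ components of $\xi$ are free in $\mathcal D(T)$. Therefore $\mathcal D(T_0)$ has codimension $\delta+m_d$ in $W^{2d}$. Its codimension in $\mathcal D_{\max}$ is $2\delta$, which leaves $\delta-m_d$ conditions.\hfill$\square$

\section{The converse problem and the equations of fourth order}

We now fix only the weight $w$. By Theorems \ref{frob} and \ref{main}, an admissible expression satisfies
\begin{equation}\label{nec}
L=(-\si)^dD^{2d}+\cdots,\quad d\ge1,\qquad L\PP_n\subset\PP_n\ \ (n\in\mathbb N_0),\qquad wL\text{ Lagrange symmetric}.
\end{equation}
For any real $L$ with these properties and any polynomials $f,g$, Green's formula reads
\[
\langle Lf,g\rangle-\langle f,Lg\rangle=\sum_{e\in E}B_e(f,g).
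\]
Up to sign, $B_e$ is the limit of the Lagrange bracket at $e$. The bracket is $w$ times a form in the derivatives of $f$ and $\bar g$ with rational coefficients. So $B_e$ depends only on finitely many derivatives at $e$, and it vanishes if $\al_e\notin\mathbb N_0$. In particular, $B_e$ is defined for formal power series in $x-e$. Let $\cS_e(\la)$ be the space of such series with $Ly=\la y$.

\begin{theorem}\label{conv}
A real expression $L$ satisfying (\ref{nec}) is admissible for some inner product (\ref{ip}) if and only if, at each $e\in E$,
\begin{itemize}
\item[(a)] $\dim\cS_e(\la)=d$ for every $\la\in\mathbb C$;
\item[(b)] $B_e$ vanishes on $\cS_e(\la)\times\cS_e(\la)$ for every real $\la$;
\item[(c)] the matrix $\big(B_e(y_i,y_j)/(\bar z_j-z_i)\big)_{i,j}$ is positive semidefinite for every finite family $y_i\in\cS_e(z_i)$ with $\operatorname{Im}z_i>0$.
\end{itemize}
The inner product is then unique.
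\end{theorem}

Thus regularity at an endpoint is a boundary condition depending on $\la$, and the masses linearize it. Enlarging the Hilbert space for this purpose is a classical device for regular problems, see \cite{Wa}.

\begin{proof}
Let $\Phi_e(f,g)$ denote the part of (\ref{ip}) located at $e$. Since $L\PP_n\subset\PP_n$, admissibility is equivalent to symmetry on polynomials. Derivatives at different endpoints can be prescribed independently, so this amounts to
\begin{equation}\label{loc}
B_e(f,g)=\Phi_e(f,Lg)-\Phi_e(Lf,g),\qquad e\in E.
\end{equation}

Fix $e$, and make the space $V$ of real point functionals at $e$ into a module over $\mathbb R[s]$ by $s\zeta=\zeta\circ L$. Define $r_0$ at $e$ as in (\ref{Ir}); by (\ref{nec}), $r_0\ge d$. Multiplication by $s$ raises every sufficiently high order by exactly $r_0$. Hence $r_0$ consecutive derivatives of high order generate a free submodule of finite codimension, and $V$ is finitely generated of rank $r_0$. The formal power series are exactly the real-linear maps $V\to\mathbb C$, and $\cS_e(\la)$ consists of those that turn $s$ into multiplication by $\la$. By the structure theorem for modules over $\mathbb R[s]$, (a) holds if and only if $V$ is free of rank $d$.

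Suppose that $L$ is admissible. We saw in Section 3 that $r_0=d$. If $\zeta\in V$ is a torsion element, then $\zeta(q_n)=0$ for all large $n$, so that $\zeta=(\,\cdot\,,p)$ with a polynomial $p$. Evaluating at $\si^{2k}p$ for large $k$ gives $p=0$. So $V$ is free, and (a) holds. For $y\in\cS_e(z)$ and $\tilde y\in\cS_e(\tilde z)$, (\ref{loc}) gives
\begin{equation}\label{pick}
B_e(y,\tilde y)=(\overline{\tilde z}-z)\,\Phi_e(y,\tilde y),
\end{equation}
which implies (b) and (c).

Conversely, assume (a)--(c), and let $\eta=(\eta_1,\dots,\eta_d)^T$ be a basis of $V$. We identify the form $\eta_i(L^kf)\overline{\eta_j(L^lg)}$ with $s^kt^l$ times the $(i,j)$ matrix unit. Then the real forms in finitely many derivatives at $e$ correspond bijectively to the $d\times d$ matrices over $\mathbb R[s,t]$, and (\ref{loc}) becomes
\[
B(s,t)=(t-s)\,\Phi(s,t).
\]
As $\eta$ maps $\cS_e(\la)$ onto $\mathbb C^d$, (b) says that $B(s,s)=0$. So there is exactly one solution $\Phi$. It is Hermitian because $B_e$ is skew-Hermitian, and it vanishes if $\al_e\notin\mathbb N_0$. By (\ref{pick}) and (c), $\Phi_e$ is nonnegative on the span of all $\cS_e(z)$ with $\operatorname{Im}z>0$. A complex point functional $\sum_i P_i(s)\eta_i$ annihilating this span has all $P_i=0$. Hence any finite Taylor polynomial is attained in the span, and $\Phi_e$ is positive semidefinite.
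\end{proof}

For order four, these conditions can be made explicit. Consider, with real parameters,
\begin{equation}\label{four}
Ly=\frac1w\big\{(\si^2wy'')''-(Pwy')'\big\},\qquad
P=\begin{cases}\omega x+b_0&\text{in case (L)},\\ \omega\si+b_0(1-x)+b_1x&\text{in case (J)},\end{cases}
\end{equation}
where $\al_eb_e=0$ for $e\in E$. If $\al=0$, the derivatives $y_k=y^{(k)}(0)$ satisfy
\begin{equation}\label{rec}
(Ly)^{(k)}(0)=\la_ky_k-\pi_ky_{k+1}-g_ky_{k+2},\qquad g_k=b_0-(k+1)(k+2).
\end{equation}
This defines $\pi_k$. The parameter $\omega$ enters $L$ through the term $\omega\cN$, so $\pi_k-(k+1)\omega$ and $\la_k-\nu_k\omega$ do not depend on $\omega$. For $b_0=l(l+1)$, $l\in\mathbb N$, define polynomials in $\la$ by
\[
C_l=1,\qquad C_{l-1}=\pi_{l-1},\qquad C_k=\pi_kC_{k+1}-g_k(\la-\la_{k+1})C_{k+2}\quad(0\le k\le l-2).
\]
Then $\deg C_k\le(l-k)/2$, with equality for even $l-k$. So the larger of the degrees of $\la C_1$ and $C_0$ is $\lceil l/2\rceil$. Their \emph{Bezout matrix} $\mathbf B_0$ is the coefficient matrix, of size $\lceil l/2\rceil$, of the polynomial
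\begin{equation}\label{bez}
\frac{sC_1(s)C_0(t)-tC_1(t)C_0(s)}{s-t}.
\end{equation}
The matrix $\mathbf B_1$ is defined in the same way at the endpoint $1$.

\begin{theorem}\label{fourth}
Up to an additive constant, the fourth-order expressions that are admissible for some inner product (\ref{ip}) are exactly the expressions (\ref{four}) such that, at each $e\in E$, either $b_e=0$ or
\[
\al_e=0,\qquad b_e=l_e(l_e+1)\ \text{ with }l_e\in\mathbb N,\qquad\mathbf B_e\text{ is positive definite}.
\]
In the first case there is no mass at $e$. In the second, the orders $j_a$ at $e$ are the nonnegative numbers among $l_e-1,l_e-3,\dots$. For any choice of the $l_e$, the matrices $\mathbf B_e$ are positive definite for all sufficiently large $\omega$.
\end{theorem}

Krall's equations are the cases $l_0=1$ in (L) and $(l_0,l_1)=(1,0),(1,1)$ in (J), where $l_1=0$ stands for $b_1=0$. That special masses can lower the order has been observed in examples \cite{IL,DI2}. Theorem \ref{fourth} shows that the order can remain four while the number of masses tends to infinity. In particular, the case $j_a\ge d$ in Theorem \ref{main} does occur.

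\begin{proof}
A real Lagrange symmetric expression with leading coefficient $\si^2$ and $L1=0$ has the form (\ref{four}) with some function $P$. That is,
\[
Ly=\cN(\cN-\nu_1)y-Py''-(P'+Pw'/w)y'.
\]
This preserves every $\PP_n$ if and only if $P$ is as in (\ref{four}) with $\al_eb_e=0$. We examine (a)--(c) at $e=0$, where
\[
B_0(f,g)=b_0\big[f'(0)\overline{g(0)}-f(0)\overline{g'(0)}\big].
\]

If $b_0=0$, the indicial polynomial $\theta(\theta-1)(\theta+\al)(\theta+\al-1)$ has no zero $\theta\ge2$. So (a)--(c) hold, with $\Phi_0=0$. Now let $b_0\ne0$, so that $\al=0$. If no $g_k$ vanishes, then $y_0$ and $y_1$ can be prescribed freely in $\cS_0(\la)$, and (b) fails. Hence we must have $b_0=l(l+1)$.

The equations for a series solution are $E_k:=(\la-\la_k)y_k+\pi_ky_{k+1}+g_ky_{k+2}=0$. Those with $k\ne l-1$ determine $y$ from arbitrary values of $y_0,y_1,y_{l+1}$. The quantities $F_k=(\la-\la_k)C_{k+1}y_k+C_ky_{k+1}$ satisfy $F_{l-1}=E_{l-1}$ and $F_k=C_{k+1}E_k-g_kF_{k+1}$ for $k\le l-2$. So the remaining equation is equivalent to $F_0=0$, that is,
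\[
\la C_1(\la)\,y(0)+C_0(\la)\,y'(0)=0 .
\]
Thus (a) holds if and only if $\la C_1$ and $C_0$ have no common zero, which means that $\mathbf B_0$ is nonsingular. In that case $(y_0,y_1)$ is a multiple of $(C_0(\la),-\la C_1(\la))$, and (b) holds. The kernel in (c) is then $b_0$ times (\ref{bez}) at $(s,t)=(z_i,\bar z_j)$. So (a)--(c) together say that $\mathbf B_0$ is positive definite.

The indicial polynomial is $\theta(\theta-1)(\theta-l-1)(\theta+l)$. By (\ref{ind}),
\[
\frac{\rho_0(\theta-2)}{\rho_0(\theta)}=\frac{(\theta-l-1)(\theta+l)}{\theta(\theta-1)}.
\]
This equation has at most one rational solution with $\rho_0(\infty)=1$. For the orders $l-1,l-3,\dots$, the product (\ref{quot}) telescopes to the right-hand side. So these are the orders $j_a$.

As $\omega\to\infty$, the polynomials $\omega^{k-l}C_k(\omega^2s)$ converge to polynomials $\tilde C_k(s)$ with
\[
\tilde C_l=1,\qquad\tilde C_{l-1}=l,\qquad\tilde C_k=(k+1)\tilde C_{k+1}-g_ks\,\tilde C_{k+2},
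\]
where $g_k>0$ for $k\le l-2$. It suffices to show that the Bezout matrix of $s\tilde C_1$ and $\tilde C_0$, which again has size $\lceil l/2\rceil$, is positive definite. By Hermite's theorem \cite{KN}, this holds if the two polynomials are coprime and their quotient maps the upper half-plane into itself.

They are coprime because $\tilde C_0(0)=l!$, and a common zero $s\ne0$ would propagate to $\tilde C_l$. The quotients $\psi_k=s\tilde C_{k+1}/\tilde C_k$ satisfy $\psi_{l-1}=s/l$ and $\psi_k=s/(k+1-g_k\psi_{k+1})$. Let $0<\arg s<\pi$. If $\arg s\le\arg\psi_{k+1}<\pi$, then the last denominator has its argument in $(\arg s-\pi,0)$, and so $\arg s<\arg\psi_k<\pi$. By induction, $\operatorname{Im}\psi_0>0$.
\end{proof}

In the Laguerre case the masses have a closed form. Let $t_j(x)=j!\,\Delta^j\big[\binom xj\binom{x-X}j\big]$ be Chebyshev's discrete polynomials, $\Delta$ being the forward difference. They satisfy $t_j(X-1-x)=(-1)^jt_j(x)$. For $X\in\mathbb N$ they are orthogonal on $\{0,\dots,X-1\}$, with squared norms $(X-j)_{2j+1}/(2j+1)$, see \cite[\S2.8]{Sz}.

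\begin{proposition}
Let $l\in\mathbb N$ and $X>l-1$. The polynomials orthogonal with respect to
\[
\int_0^\infty f\bar g\,e^{-x}dx+\sum_{\substack{0\le j<l\\ l-j\ \rm odd}}\frac{2(2j+1)}{(X-j)_{2j+1}}\,[t_j(\cN+X)f](0)\,\overline{[t_j(\cN+X)g](0)}
\]
satisfy, with $\la_n=n(n+X+1)$,
\[
(x^2e^{-x}y'')''-\big([(X+2)x+l(l+1)]e^{-x}y'\big)'=\la_n\,e^{-x}y .
\]
\end{proposition}

\begin{proof}
Put $b=l(l+1)$, so that $L=\cN(\cN+X+1)+b(D-D^2)$. Its symmetry on two given polynomials is an identity between rational functions of $X$. We may therefore assume that $X\ge l$ is an integer.

Let $\partial^2u(k)=u(k+1)-2u(k)+u(k-1)$ and $k^*=-X-1-k$, so that $\la_{k^*}=\la_k$. Fix $n\ge0$. On polynomials in $k$, the operator $\mathcal T=(\la_k-\la_n)\partial^2$ is triangular with diagonal entries $i(i-1)$, and it commutes with $k\mapsto k^*$. So there is a real polynomial $U$ of degree $l+1$ with $\mathcal TU=bU$ and $U(k^*)=(-1)^{l+1}U(k)$. It vanishes at $n$ and $n^*$. Let $\tilde U$ be the sequence equal to $U$ on $[n^*,n]$ and to $0$ elsewhere, and put $c^{(n)}=\partial^2\tilde U$. Then
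\begin{equation}\label{lat}
(\la_k-\la_n)c_k^{(n)}=b\,\tilde U(k),\qquad\tilde U(k)=\sum_{i>k}(i-k)c_i^{(n)},\qquad k\in\mathbb Z.
\end{equation}
Also $c^{(n)}_n=U(n-1)\ne0$, since otherwise $U$ would vanish at all $2n+X+2\ge l+2$ integers of $[n^*,n]$.

Here $p_i$ is the Laguerre polynomial with $p_i(0)=1$ and $p_i'=-\sum_{k<i}p_k$. Thus $(D-D^2)p_i=-\sum_{k<i}(i-k)p_k$. By (\ref{lat}), $Y_n=\sum_{k=0}^nc_k^{(n)}p_k$ has degree $n$ and satisfies $LY_n=\la_nY_n$.

Summation by parts and (\ref{lat}) give $\sum_{k\in\mathbb Z}c^{(n)}_k[(\mathcal T-b)u](k)=0$ for every polynomial $u$. As $\mathcal T-b$ is invertible on $\PP_l$,
\begin{equation}\label{mom}
\sum_{k\in\mathbb Z}c_k^{(n)}u(k)=0,\qquad u\in\PP_l .
\end{equation}
For the indices $j$ in the inner product, it follows by parity that
\[
[t_j(\cN+X)Y_n](0)=\sum_{k\ge0}c_k^{(n)}t_j(k+X)=-\frac12\sum_{k=-X}^{-1}c_k^{(n)}t_j(k+X).
\]
For $n^*<k<n$, the sequence $c_k^{(n)}$ agrees with the polynomial $\partial^2U$, which lies in the span of these $t_j(k+X)$. By Parseval's identity, the inner product of $Y_n$ and $Y_{n'}$ equals $\frac12\sum_{k\in\mathbb Z}c_k^{(n)}c_k^{(n')}$. If $n'<n$, then $c^{(n)}=\partial^2U$ on the support of $c^{(n')}$, and the sum vanishes by (\ref{mom}).
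\end{proof}

\end{document}
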